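\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frh}{\mathfrak h}
\newcommand{\frk}{\mathfrak k}
\newcommand{\frn}{\mathfrak n}
\newcommand{\frp}{\mathfrak p}
\newcommand{\frt}{\mathfrak t}
\newcommand{\caB}{\mathcal B}
\newcommand{\caL}{\mathcal L}
\newcommand{\caM}{\mathcal M}
\newcommand{\caN}{\mathcal N}
\newcommand{\caO}{\mathcal O}
\newcommand{\caX}{\mathcal X}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\adj}{adj}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{ex}[equation]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Lower order terms in associated cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

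\begin{abstract}
Let $X$ be a Harish-Chandra module with regular infinitesimal character for a connected linear real reductive group. We attach to $X$ a multiplicity polynomial on every nilpotent $K_\bC$-orbit, whether or not the orbit is open in the associated variety. It measures the growth of embedded components along the coherent family of $X$. It is independent of the filtration, additive, harmonic and nonnegative, and we express it through the characteristic cycle. The $K$-types carried by all the components, embedded or not, determine the character of $X$ on every Cartan subgroup. We then evaluate a family of coefficients of characteristic cycles on the compactification of $PGL(n)$, whose first members occur for the complex groups $D_n$, $E_6$, $E_7$ and $E_8$. The answer is governed by vanishing sums of roots of unity.
\end{abstract}

\maketitle

\section{Introduction}\label{section intro}

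Let $G$ be the identity component of a real form of a connected complex reductive group $G_\bC$. Fix a maximal compact subgroup $K$ and write $\frg=\frk+\frp$. Suppose $X$ is a finite length $(\frg,K)$-module with regular, integrally dominant infinitesimal character $\lambda_0$. It belongs to a coherent family $X_\lambda$, where $\lambda=\lambda_0+\mu$ and $\mu$ runs over the weight lattice $\Lambda$ of $G_\bC$.

If a nilpotent $K_\bC$-orbit $\caO\subset\frp^*$ is open in the associated variety of $X$, its multiplicity in the associated cycle of $X_\lambda$ is a polynomial in $\lambda$. In the equal rank case, Mehdi, Pand\v zi\'c and Vogan \cite{MPV} obtained another polynomial $Q_X$ from the Dirac index. They conjectured that for small $X$ it is a combination of multiplicity polynomials, and this was proved in \cite{MPVZ}. Since $Q_X$ exists for all $X$, they proposed to view it as a lower order term. They asked whether such terms could turn the associated cycle into a more complete invariant.

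In this paper we construct lower order terms on all orbits, as lengths of modules. For a finitely generated $S(\frg)$-module $E$, localize $E$ at the generic point of $\caO$, and let $\ell_\caO(E)$ be the length of the largest submodule of finite length (compare \cite{BM}). This number is positive exactly when $\overline\caO$ is a component of $E$, isolated or embedded.

Choose a $K$-stable good filtration of $X$. For dominant $\mu$, the module $X_{\lambda_0+\mu}$ is a summand of $X\otimes F_\mu$, where $F_\mu$ has highest weight $\mu$. We give it the quotient filtration
\begin{equation}\label{filt}
F_pX_{\lambda_0+\mu}=\text{the image of }F_pX\otimes F_\mu .
\end{equation}
Our first result (Theorem \ref{main}) is a translation principle for embedded components. For $\mu$ deep in the dominant cone, $\ell_\caO(\gr X_{\lambda})$ is a polynomial, and
\begin{equation}\label{mainintro}
\ell_\caO(\gr X_{\lambda})=M^\caO_X(\lambda)+\text{terms of degree less than }d_\caO .
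\end{equation}
Here $d_\caO$ is the dimension of the Springer fiber over a point of $\caO$. The polynomial $M^\caO_X$ is homogeneous of degree $d_\caO$ and does not depend on the filtration. It is additive in $X$, nonnegative on the dominant cone, and lies in the Springer representation of $G_\bC\cdot\caO$. Its coefficients in the natural basis come from the characteristic cycle of $X$ on the flag variety.

Second, the $K$-types carried by these components, taken over the whole family, determine the class of $X$ in the Grothendieck group (Theorem \ref{complete}). The leading components do not, even with their isotropy representations. In Section \ref{section index} we locate $Q_X$ among the new terms.

Third, we ask how to compute the coefficients. Characteristic cycles of irreducible modules can be reducible \cite{KS}, and one would like a rule for them in the style of Kazhdan--Lusztig theory. For a nonempty set $S$ of $n$th roots of unity, let $j(S)$ be the least $j\geq1$ with $\sum_{\zeta\in S}\zeta^j\ne0$. We show (Theorem \ref{roots}) that for $0<k<n$ the number
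\begin{equation}\label{mkn}
m(k,n)=\frac1n\sum_{\sharp S=k}j(S)
\end{equation}
is a coefficient of the characteristic cycle of a standard module on the wonderful compactification of $PGL(n)$. For $k=2$, and for $k=3$ with $6\leq n\leq8$, it is also such a coefficient for a Harish-Chandra module (Corollary \ref{finite}). Kazhdan--Lusztig theory extends to this compactification \cite{Sp}. A rule for characteristic cycles with the same scope would therefore have to account for vanishing sums of roots of unity.

Here is how these results relate to earlier work. For leading orbits, the formula for $M^\caO_X$ is due to Chang \cite{Ch}; see also \cite{BB} and \cite{SV}. Our proof follows the same geometry, and the new point is that embedded components detect the terms which that formula discards. Adams and Vogan \cite{AV} expand $X|_K$ over all orbits, with signed coefficients depending on a choice of basis. Theorem \ref{complete} is a short deduction from the theory of lowest $K$-types. The proof of Theorem \ref{roots} uses the logarithmic cotangent bundle, as in B\u alibanu's compactification of the universal centralizer \cite{Ba}. It leads to a perturbation of the quantum cohomology relations of a Grassmannian; vanishing sums of roots of unity arise from similar equations in the work of Hori and Tong \cite{HT}.

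We fall short in two respects. We give no combinatorial algorithm for $M^\caO_X$ in general. We also realize \eqref{mkn} on flag varieties of real groups only for small $k$, so we do not prove that such an algorithm is impossible for these groups.

\section{Setting}\label{section setting}

Let $\caB$ be the flag variety of $\frg$, let $N=\dim\caB$, and let $\varpi:T^*\caB\to\frg^*$ be the moment map. For $\mu\in\Lambda$, let $\caL_\mu$ be the line bundle on $\caB$ whose space of sections is $F_\mu$ when $\mu$ is dominant. A statement holds \emph{for $\mu\gg0$} if it holds on some translate of the dominant cone in $\Lambda$. Serre's vanishing theorem holds for $\mu\gg0$ on $\frg^*\times\caB$: resolve a coherent sheaf by sums of bundles $\caL_\nu$ and apply the Borel--Weil theorem.

Let $\caX$ be the Beilinson--Bernstein localization of $X$ at $\lambda_0$ \cite{BeBe}. It is generated over the structure sheaf by its global sections $X$. For dominant $\mu$ we have
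\[
X_{\lambda_0+\mu}=\Gamma(\caB,\caX\otimes\caL_\mu),
\]
and multiplication of sections is the projection of $X\otimes F_\mu$ onto its summand with infinitesimal character $\lambda_0+\mu$.

The irreducible components of $\varpi^{-1}(\frp^*)$ are the closures $T_Z$ of the conormal bundles of the $K_\bC$-orbits $Z\subset\caB$. They have dimension $N$. For any $K_\bC$-stable good filtration of $\caX$, the multiplicity $m_Z(X)$ of $\gr\caX$ along $T_Z$ is independent of the filtration and additive in $X$. The sum $\sum_Z m_Z(X)[T_Z]$ is the \emph{characteristic cycle}.

Fix a nilpotent $K_\bC$-orbit $\caO$ and $e\in\caO$. Since $\dim\caO=\frac12\dim G_\bC\cdot e$, the Springer fiber $\caB_e=\varpi^{-1}(e)$ has pure dimension
\[
d_\caO=N-\dim\caO .
\]
If $C$ is a component of $\caB_e$, then $K_\bC\cdot C$ is irreducible of dimension $N$. Its closure is therefore $T_{Z(C)}$ for some orbit $Z(C)$. Every $Z$ arises in this way, from a unique orbit $\caO(Z)$. Put
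\[
V_C(\mu)=\frac1{d_\caO!}\int_C c_1(\caL_\mu)^{d_\caO},
\]
and extend $V_C$ to a polynomial on $\Lambda\otimes\bC$. It is positive on regular dominant real weights. We use the following theorem of Joseph and Hotta (see \cite{CG}, Sections 6.5 and 7.4). The $V_C$ are harmonic, and they are constant on orbits of the $G_\bC$-centralizer of $e$ on the set of components. Taking one $C$ from each such orbit gives a basis of the Springer representation attached to $G_\bC\cdot e$ and the trivial local system.

\section{Embedded components and coherent families}\label{section coherent}

Let $F_p\caX$ be the subsheaf of $\caX$ generated by $F_pX$ over the structure sheaf. This is a good filtration, because $\frg$ generates the tangent sheaf of $\caB$. Write $\caM=\gr\caX$.

\begin{prop}\label{grsections}
For $\mu\gg0$, the filtration \eqref{filt} satisfies
\[
\gr X_{\lambda_0+\mu}=\Gamma(T^*\caB,\caM\otimes\caL_\mu).
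\]
\end{prop}

\begin{proof}
On $\frg^*\times\caB$, the sheaf $\caM$ is a quotient of the pullback of $\gr X$. Serre vanishing for the kernel shows that, for $\mu\gg0$ and all $p$ at once, the map
\[
\gr_pX\otimes F_\mu\longrightarrow\Gamma(\gr_p\caX\otimes\caL_\mu)
\]
is onto. It factors through the subspace $\Gamma(F_p\caX\otimes\caL_\mu)/\Gamma(F_{p-1}\caX\otimes\caL_\mu)$, which is therefore the whole target. Induction on $p$ now gives $F_pX_{\lambda_0+\mu}=\Gamma(F_p\caX\otimes\caL_\mu)$.
\end{proof}

\begin{thm}\label{main}
Let $\caO$ be any nilpotent $K_\bC$-orbit in $\frp^*$. For $\mu\gg0$, the number $\ell_\caO(\gr X_{\lambda})$ is a polynomial in $\lambda=\lambda_0+\mu$ of degree at most $d_\caO$. Its homogeneous part of degree $d_\caO$ is
\begin{equation}\label{defM}
M^\caO_X=\sum_C m_{Z(C)}(X)\,V_C ,
\end{equation}
the sum being over the components of $\caB_e$. In particular, $M^\caO_X$ is independent of the filtration and additive in $X$. It lies in the Springer representation of $G_\bC\cdot\caO$, and it is either zero or positive on all regular dominant real weights.
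\end{thm}

\begin{proof}
Let $I\subset S(\frg)$ be the ideal of $\overline\caO$, and let $\caM'\subset\caM$ be the subsheaf of sections killed by a power of $I$. By Proposition \ref{grsections}, $\Gamma(\caM'\otimes\caL_\mu)$ is the largest submodule of $\gr X_\lambda$ supported in $\overline\caO$. So $\ell_\caO(\gr X_\lambda)$ is its length at the generic point of $\caO$.

Put $\caN=\bigoplus_i I^i\caM'/I^{i+1}\caM'$; the sum is finite. By Serre vanishing, for $\mu\gg0$ the length in question is the generic rank of the $\bC[\overline\caO]$-module $\Gamma(\caN\otimes\caL_\mu)$. Over $\caO$, the equivariant sheaf $\caN$ is induced from its restriction $\caN_e$ to the scheme-theoretic fiber over $e$. Hence
\[
\ell_\caO(\gr X_\lambda)=\dim\Gamma(\caN_e\otimes\caL_\mu)=\chi(\caN_e\otimes\caL_\mu)\qquad(\mu\gg0).
\]
The support of $\caN_e$ is contained in the projective variety $\caB_e$. By Riemann--Roch, the right side is a polynomial of degree at most $d_\caO$. Its part of degree $d_\caO$ is $\sum_C n_CV_C$, where $n_C$ is the multiplicity of $\caN_e$ along $C$.

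By equivariance, $n_C$ is the multiplicity of $\caM'$ along $T_{Z(C)}$. At the generic point of $T_{Z(C)}$ the sheaf $\caM$ has finite length, and $I$ lies in the maximal ideal. So $\caM'=\caM$ at that point, and $n_C=m_{Z(C)}(X)$. The remaining assertions follow from Section \ref{section setting}.
\end{proof}

Suppose $X$ is irreducible and $\caO$ is open in its associated variety. Then $\ell_\caO$ is the usual multiplicity, which is homogeneous of degree $d_\caO$ in $\lambda$. Thus $M^\caO_X$ is the usual multiplicity polynomial.

\begin{cor}\label{embedded}
\begin{enumerate}
\item If $M^\caO_X\neq0$, then for every $K$-stable good filtration of $X$, the variety $\overline\caO$ is an isolated or embedded component of $\gr X_{\lambda_0+\mu}$ for all sufficiently large multiples $\mu$ of any regular dominant weight.
\item For every $\caO$ there is an irreducible $X$ with the infinitesimal character of the trivial representation such that $M^\caO_X\neq0$.
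\item If $\frg$ has type $A$, the polynomials $M^\caO_X$ determine the characteristic cycle of $X$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from positivity. For (2), choose $Z$ with $\caO(Z)=\caO$, and take the irreducible module attached to the trivial local system on $Z$; it has $m_Z=1$. In type $A$ the centralizer of $e$ is connected modulo the center, so the $V_C$ are linearly independent. This gives (3).
\end{proof}

In contrast with (2), only special orbits can be leading terms at this infinitesimal character.

\begin{ex}\label{sl2}{\rm
Let $G=SL(2,\bR)$. The orbits are $\{0\}$ and $\caO^\pm$. Let $X$ be an irreducible spherical principal series, with the filtration generated by the spherical vector. For $m\geq1$, the space $F_0X_{\lambda_0+m}$ has the weights $-m,-m+2,\dots,m$. The two extreme weights generate the components over $\caO^\pm$. The other $m-1$ weights are killed by $\frp$ in the graded module, so $\ell_{\{0\}}=m-1$. The polynomials of the irreducible modules are as follows, with $Q_X$ normalized as in \cite{MPV}.
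\begin{center}
\begin{tabular}{|l|c|c|c|r|}
\hline
$X$ & $M^{\{0\}}_X$ & $M^{\caO^+}_X$ & $M^{\caO^-}_X$ & $Q_X$\\ \hline
finite-dimensional & $\lambda$ & $0$ & $0$ & $0$\\
holomorphic discrete series & $0$ & $1$ & $0$ & $1$\\
antiholomorphic discrete series & $0$ & $0$ & $1$ & $-1$\\
principal series & $\lambda$ & $1$ & $1$ & $0$\\ \hline
\end{tabular}
\end{center}
}\end{ex}

\section{Lower order terms and characters}\label{section complete}

List the nilpotent orbits $\caO_1,\dots,\caO_r$ by nondecreasing dimension. Let $E_i$ be the largest submodule of $\gr X_\lambda$ supported in $\caO_1\cup\dots\cup\caO_i$, with $E_0=0$. Then $X^i_\lambda=E_i/E_{i-1}$ has no component other than $\overline{\caO_i}$, and its multiplicity there is $\ell_{\caO_i}(\gr X_\lambda)$. As representations of $K$,
\begin{equation}\label{decomp}
X_\lambda\simeq X^1_\lambda\oplus\dots\oplus X^r_\lambda .
\end{equation}
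We will show that these representations, for $\mu\gg0$, determine the character of $X$.

We use regular characters $\gamma=(H,\Gamma,\bar\gamma)$ as in \cite{V2}, Section 6.6. Here $H=TA$ is a Cartan subgroup stable under the Cartan involution, and $\Gamma$ is a character of $H$. The weight $\bar\gamma\in\frh^*$ differs from $d\Gamma$ by the usual shift by imaginary roots. If $\bar\gamma$ represents $\lambda_0$, there is a unique identification $\iota_\gamma$ of the abstract Cartan with $\frh$, coming from a Borel subalgebra, that carries $\lambda_0$ to $\bar\gamma$. It makes each $\mu\in\Lambda$ a character of $H$. For dominant $\mu$ this defines a regular character $\gamma+\mu$. Put
\[
\gamma_T=(H,\Gamma|_T,\bar\gamma|_\frt).
\]
This triple determines the discrete series from which the standard module $X(\gamma)$ is induced. We need two facts.

\begin{itemize}
\item[(a)] The $X(\gamma)$, for $K$-conjugacy classes of $\gamma$ with infinitesimal character $\lambda_0$, form a basis of the Grothendieck group. The translate of $X(\gamma)$ by a dominant $\mu$ is $X(\gamma+\mu)$. (See \cite{V2}, Chapters 6 and 7.)
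\item[(b)] The restriction $X(\gamma)|_K$ depends only on the conjugacy class of $\gamma_T$. Restrictions for different classes are linearly independent.
\end{itemize}

For (b), set the continuous parameter equal to zero. Non-conjugate discrete series data then induce disjoint tempered representations with real infinitesimal character. The irreducible representations of this kind have linearly independent restrictions to $K$ \cite{V3}.

\begin{thm}\label{complete}
Let $\gamma$ be a regular character with infinitesimal character $\lambda_0$. Every translate of the dominant cone contains a dominant $\mu$ with the following property. For each virtual module $X$ with infinitesimal character $\lambda_0$, the coefficient of $X(\gamma)$ in $X$ equals the coefficient of $X(\gamma+\mu)|_K$ in $X_{\lambda_0+\mu}|_K$.

Consequently the $K$-representations \eqref{decomp}, for $\mu\gg0$, determine the character of $X$. If $X$ is irreducible, they determine $X$.
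\end{thm}

\begin{proof}
For a real root $\alpha$ of $H$, put $m_\alpha=\alpha^\vee(-1)\in T$. These elements generate an elementary abelian $2$-subgroup of the torus $H_\bC$. Every character of this subgroup extends to $H_\bC$. So the conditions
\begin{equation}\label{parity}
(\Gamma\otimes\iota_\gamma\mu)(m_\alpha)=1\qquad(\alpha\text{ real})
\end{equation}
hold on a coset of $2\Lambda$. For $t\in T$, the element $s_\alpha(t)$ is $t$ or $tm_\alpha$. Thus \eqref{parity} implies that the Weyl group $W_\bR$ of the real roots fixes $(\gamma+\mu)_T$.

By Chevalley's lemma, $W_\bR$ is the pointwise stabilizer of $\frt$ in the Weyl group $W$ of $(\frg,\frh)$. For $w\notin W_\bR$, the equation
\[
\big((w-1)(\bar\gamma+\iota_\gamma\mu)\big)|_\frt=0
\]
therefore confines $\mu$ to a proper affine subspace. Choose $\mu$ in the given cone, satisfying \eqref{parity} and outside these finitely many subspaces.

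By (a) and (b), it is enough to prove the following: if $\gamma'$ has infinitesimal character $\lambda_0$ and $(\gamma'+\mu)_T$ is conjugate to $(\gamma+\mu)_T$, then $\gamma'$ is conjugate to $\gamma$. We may assume that the two triples are equal. Write $\iota_{\gamma'}=w\iota_\gamma$. By the choice of $\mu$ we have $w\in W_\bR$, and so $w$ has a representative in $K$. Conjugating $\gamma'$ by $w^{-1}$ preserves the equality of the triples and makes $\bar\gamma'=\bar\gamma$. Now $\Gamma'$ and $\Gamma$ agree on $T$. They agree on $A$ because their differentials do. Hence $\gamma'=\gamma$.
\end{proof}

\begin{ex}{\rm
Let $G=SL(3,\bR)$ and let $\lambda_0$ be generic. There are four inequivalent irreducible principal series with infinitesimal character $\lambda_0$. All their translates have the same associated cycle, namely the principal orbit with multiplicity one. The isotropy group of that orbit in $SO(3,\bC)$ is trivial. So the leading terms cannot separate the four families, while \eqref{decomp} does.
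}\end{ex}

\section{Lower order terms and the index polynomial}\label{section index}

In this section $G$ and $K$ have equal rank. Let $q=\frac12\dim\frp$, let $T\subset K$ be a maximal torus, and let $S^\pm$ be the half-spin modules. For an admissible representation $E$ of $K$, put $I(E)=E\otimes(S^+-S^-)$. By \cite{MPV}, Section 5, the function $Q_X(\lambda)=\dim I(X_\lambda)$ is a homogeneous polynomial of degree $N-q$.

If $E$ is a finitely generated equivariant $S(\frp)$-module with nilpotent support, then $I(E)$ is a finite sum. To see this, we may assume that $E$ is killed by the invariant quadratic element of $S(\frp)$. The symbol of the Dirac operator is then a differential on $E\otimes(S^+\oplus S^-)$. Clifford multiplication shows that $\frp$ acts by zero on its cohomology, which is therefore finite-dimensional. In particular we have integers
\[
c_\caO=\dim I(\bC[\overline\caO]).
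\]

\begin{prop}\label{index}
There are polynomials $J_Z$, independent of $X$, such that for every $X$
\[
Q_X=\sum_{\dim\caO=q}c_\caO\,M^\caO_X+\sum_{\dim\caO(Z)>q}m_Z(X)\,J_Z .
\]
\end{prop}

\begin{proof}
Let $\pi$ be the product of the positive noncompact roots, and set $\kappa(E)=E\otimes\sum_i(-1)^i\bigwedge^i\frp$. Up to a fixed sign, $\kappa(E)=I(E)\otimes(S^+-S^-)$. So the term of degree $q$ in the Taylor series of the character of $\kappa(E)$ on $\frt$ is $\pm\dim I(E)\,\pi$.

By the Koszul resolution, $\kappa(E)$ is the derived fiber of $E$ at $0\in\frp^*$. Its Taylor series begins with the equivariant class of the support cycle of $E$, in degree equal to the codimension. Hence
\begin{equation}\label{small}
\dim I(E)=\sum_{\dim\caO=q}c_\caO\,\ell_\caO(E)\qquad\text{if }\dim\operatorname{supp}E\le q .
\end{equation}

Now let $\caN$ be an equivariant coherent sheaf on the reduced variety $\varpi^{-1}(\frp^*)\subset\frp^*\times\caB$, which has codimension $2q$. Let $[\caN]$ be its $N$-dimensional cycle, and let $z:\caB\to\frp^*\times\caB$ be the zero section. By equivariant Riemann--Roch, the character of $\kappa(R\Gamma(\caN\otimes\caL_\mu))$ is
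\[
\int_\caB e^{c_1(\caL_\mu)}\ch(Lz^*\caN)\operatorname{Td}(\caB),\qquad
\ch(Lz^*\caN)=z^*[\caN]+\text{higher terms}.
\]
Take the part of degree $q$ on $\frt$. We find that $\dim I(R\Gamma(\caN\otimes\caL_\mu))$ is a polynomial in $\mu$ of degree at most $N-q$. Its part of degree $N-q$ depends only on $[\caN]$, and does so linearly. Call this part $J_Z$ when $[\caN]=[T_Z]$.

Applying this to the layers of $\caM$ gives $Q_X=\sum_Zm_Z(X)J_Z$, since $Q_X$ is homogeneous. By \eqref{small}, $J_Z=0$ if $\dim\caO(Z)<q$. If $\dim\caO(Z)=q$, then \eqref{small} and the computation in Theorem \ref{main} give $J_Z=c_{\caO(Z)}\sum_{Z(C)=Z}V_C$.
\end{proof}

When $X$ has Gelfand--Kirillov dimension at most $q$, the second sum vanishes, and we recover the formula of \cite{MPVZ}.

\section{Lower order terms and roots of unity}\label{section roots}

Write $L=PGL(n,\bC)$, and let $B\subset L$ be a Borel subgroup with nilradical $\frn$. Fix $0<k<n$. In the wonderful compactification of $L$ \cite{DP}, the curve
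\[
g(t)=\begin{pmatrix}1_k&0\\0&t\,1_{n-k}\end{pmatrix}
\]
extends to $t=0$. There it meets an $L\times L$-orbit $D$ of codimension one transversally. Let $Y=L\cup D$. This is a smooth variety with finitely many $B\times B$-orbits, and $D$ contains a unique closed one, $Z_0$.

\begin{thm}\label{roots}
Let $\mathcal I$ be the direct image of the trivial $\mathcal D$-module under the inclusion $B\subset Y$. The multiplicity of the conormal bundle of $Z_0$ in the characteristic cycle of $\mathcal I$ is the number $m(k,n)$ of \eqref{mkn}.
\end{thm}

\begin{proof}
{\it Step 1: the moment map.} The logarithmic tangent bundle of $(Y,D)$ is generated by the vector fields of $L\times L$. So the left and right moment maps $e_1,e_2$ embed the logarithmic cotangent bundle in the trivial bundle with fiber $\mathfrak{sl}(n)\oplus\mathfrak{sl}(n)$. We choose signs so that $e_1=ge_2g^{-1}$ over $g\in L$. Along our curve, including $t=0$, the fiber consists of the pairs
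\begin{equation}\label{blocks}
e_1=\begin{pmatrix}a&b\\tc&d\end{pmatrix},\qquad
e_2=\begin{pmatrix}a&tb\\c&d\end{pmatrix},\qquad \tr a+\tr d=0 .
\end{equation}
The value of such a covector on $t\partial_t$ is $\tr d$; at $t=0$ this is its residue. The ordinary cotangent bundle, restricted to the curve, is therefore the smooth variety
\[
\mathbb A=\{(a,b,c,d,t,y)\mid \tr d=ty=-\tr a\}.
\]
The action map $L\times L\times\mathbb A\to T^*Y$ is smooth and surjective.

{\it Step 2: the characteristic cycle.} Let $\Omega\subset T^*Y$ be the open set where $e_1$ and $e_2$ are regular. Let $\Sigma\subset\Omega$ be the subscheme $\det(u-e_1)=u^n$, which is given by $n-1$ equations. The two moment maps have the same characteristic polynomial, and the characteristic polynomial is a smooth map on regular matrices. So both send the scheme $\Sigma$ to the regular nilpotent orbit. This gives an equivariant morphism $\Sigma\to L/B\times L/B$. Its fiber $\Sigma_0$ over the base point is the locus $e_1,e_2\in\frn$, and
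\[
\Sigma=(L\times L)\times_{B\times B}\Sigma_0 .
\]
Over $L$, the scheme $\Sigma_0$ is the reduced open subset $B\times\frn^{\rm reg}$ of the conormal bundle $T^*_BL$. Everywhere, $\Sigma_0$ is supported in the union of the conormal bundles of the $B\times B$-orbits, so its dimension is at most $\dim Y$.

We claim that on $\Omega$ the characteristic cycle of $\mathcal I$ is the cycle of $\Sigma_0$. Let $f$ be a local equation of $D$. By \cite{Gi}, Theorem 3.2, the characteristic cycle is the limit of $T^*_BL+\varepsilon\,d\log f$ as $\varepsilon\to0$.

Consider the scheme of pairs $(\xi,\varepsilon)\in T^*Y\times\bC$ for which the logarithmic covector $\xi-\varepsilon\,d\log f$ has both moments in $\frn^{\rm reg}$. As above, it is locally given by $(n-1)+2\dim L/B=\dim Y$ equations. Its fiber at $\varepsilon=0$ is $\Sigma_0$. By the dimension bound it is a complete intersection along that fiber, and it is flat over $\varepsilon$ there.

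For $\varepsilon\neq0$ it has no points over $D$. Indeed the residue would be $-\varepsilon$, while nilpotence of $e_1$ in \eqref{blocks} at $t=0$ forces $\tr d=0$. So the other fibers are $(B\times\frn^{\rm reg})+\varepsilon\,d\log f$. The claim follows.

The part of $\Sigma$ over $D$ comes from the irreducible set
\[
E=\{t=0,\ a\text{ and }d\text{ nilpotent}\}\subset\mathbb A
\]
of codimension $n-1$. At its general point, $a$, $d$, $e_1$ and $e_2$ are all regular. A regular nilpotent matrix preserves only one flag. So at the corresponding points of $\Sigma_0$, the two subspaces attached to the boundary point belong to the flags fixed by $B\times B$, and the induced flags on the two blocks agree. This describes $Z_0$. We must therefore compute the multiplicity along $E$ of the scheme $\det(u-e_1)=u^n$ in $\mathbb A$.

{\it Step 3: a transversal slice.} Fix general $b,c,y$. Let $a$ and $d$ be the companion matrices of monic polynomials $P(u)$ and $R(u)$ of degrees $k$ and $n-k$. Then
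\[
\det(u-e_1)=PR-tC,
\]
where $C$ is a polynomial in $u$, $t$ and the coefficients of $P$ and $R$, of degree at most $n-2$ in $u$. Let $\mathcal A$ be the ring of power series in $t$ and the $n$ non-leading coefficients of $P$ and $R$, modulo the $n$ equations
\begin{equation}\label{bethe}
PR=u^n+tC .
\end{equation}
The companion matrices are transversal to the regular nilpotent orbit, so the desired multiplicity is $\dim\mathcal A/(\tr a+ty)$. The ring $\mathcal A/t\mathcal A$ is the cohomology ring of a Grassmannian, of dimension $\binom nk$. Hence $\mathcal A$ is a complete intersection, and it is free of that rank over $\bC[[t]]$.

At the origin of the slice, $C$ specializes to
\[
C_0(u)=\tr\big(\adj(u-d)\,c\,\adj(u-a)\,b\big).
\]
Taking $b$ and $c$ of rank one, we get the product of arbitrary polynomials of degrees at most $k-1$ and $n-k-1$. So every polynomial of degree at most $n-2$ occurs as $C_0$. In particular $C_0(0)\neq0$ for general $b,c$.

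Choose an $n$th root of $-C$ as a power series. Let $\varphi(z)=\sum_{j\geq1}\varphi_jz^j$ be the solution of
\[
\varphi=z\,(-C(\varphi))^{1/n}.
\]
The $\varphi_j$ are power series on the slice. By Lagrange inversion, the value of $j\varphi_j$ at the origin is the coefficient of $u^{j-1}$ in $(-C_0)^{j/n}$. This depends nontrivially on the coefficient of $u^{j-1}$ in $C_0$. Since $b$ and $c$ are general,
\begin{equation}\label{units}
\varphi_1,\dots,\varphi_{n-1}\text{ are units.}
\end{equation}

{\it Step 4: the branches.} Put $t=\tau^n$. The roots of $u^n+tC$ are the $\varphi(\zeta\tau)$ with $\zeta^n=1$. For a set $S$ of $k$ such $\zeta$, consider the equations
\[
P=\prod_{\zeta\in S}\big(u-\varphi(\zeta\tau)\big),\qquad
R=\prod_{\zeta\notin S}\big(u-\varphi(\zeta\tau)\big).
\]
The right sides depend on $P$ and $R$ only through terms divisible by $\tau$. So there is a unique solution over $\bC[[\tau]]$, and it satisfies \eqref{bethe}. Different sets $S$ give different solutions, because $\varphi_1$ is a unit. We have found $\binom nk$ points of $\mathcal A$ over $\bC((\tau))$. These are therefore all the points, and each is reduced.

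At the point attached to $S$,
\[
\tr a+ty=\sum_{j\geq1}\varphi_j\,\tau^j\sum_{\zeta\in S}\zeta^j+y\tau^n .
\]
By Newton's identities $j(S)\leq k<n$. So by \eqref{units} this series has order $j(S)$ in $\tau$. Finally, $\dim\mathcal A/(\tr a+ty)$ is the order in $t$ of the norm of $\tr a+ty$. That order is $\frac1n\sum_Sj(S)$.
\end{proof}

\begin{ex}{\rm
Suppose $k$ and $n$ are coprime. Then $m(k,n)$ is at least the rational Catalan number $\frac1n\binom nk$. Equality holds exactly when no $k$ distinct $n$th roots of unity sum to zero. Take $(k,n)=(5,12)$. There are twelve sets with sum zero, each the disjoint union of an equilateral triangle and an antipodal pair. Each has $j(S)=2$. So $m(5,12)=67$, whereas $\frac1{12}\binom{12}5=66$.
}\end{ex}

We now return to Harish-Chandra modules.

\begin{cor}\label{finite}
Let $G$ be a simply connected complex group, regarded as a real group. Assume that $G$ has type $D_n$ and $k=2$, or type $E_n$ and $k=3$. Then there are a standard module $X$ with the infinitesimal character of the trivial representation, and an orbit $Z$, such that $m_Z(X)=m(k,n)$.
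\end{cor}

\begin{proof}
The Dynkin diagram consists of a diagram of type $A_{n-1}$ and one more simple root $\alpha_0$, joined to $\alpha_k$. Let $P^\pm$ be the opposite parabolic subgroups obtained by omitting $\alpha_0$. The adjoint group of their Levi factor is $L$.

Let $\omega$ be the sum of the fundamental weights other than $\omega_0$. In the irreducible $G$-module of highest weight $\omega$, let $V$ be the subspace generated by the highest weight vector under the Levi factor. The wonderful compactification of $L$ is its closure in $\mathbb P(\operatorname{End}V)$. Compressing $g\in G$ to $V$ gives a rational map $\psi$ from $G$ to this compactification. It is equivariant for $P^-\times P^+$, acting on the target through $L\times L$.

In the subgroup $SL(2)$ attached to $\alpha_0$, consider the curve $\left(\begin{smallmatrix}t&1\\-1&0\end{smallmatrix}\right)$. Its compression to $V$ is $\alpha_0^\vee(t)$, which acts on the weight $\omega-\sum_i n_i\alpha_i$ by $t^{n_k}$. So $\psi$ is defined at $t=0$, and it carries this curve to $g(t)$. By equivariance and transversality, $\psi$ is a smooth surjection from the open set $P^-P^+\cup P^-s_{\alpha_0}P^+$ onto $Y$.

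Let $B_G^\pm\subset P^\pm$ be opposite Borel subgroups. The closed orbit of $B_G^-\times B_G^+$ in $L$ is a left translate of a Borel subgroup, and its preimage is a single Bruhat cell. Multiplicities in characteristic cycles are preserved by smooth pullback. By Theorem \ref{roots}, $m(k,n)$ is a coefficient in the characteristic cycle of the direct image from that cell. Bruhat cells correspond, again by smooth pullback, to the diagonal orbits on the product of two flag varieties. These are the $K_\bC$-orbits for the real group $G$, and the direct images from them are the localizations of the standard modules.
\end{proof}

The values are $\lfloor n/2\rfloor$ for $D_n$, and $4$, $5$, $7$ for $E_6$, $E_7$, $E_8$. In $E_6$ the two equilateral triangles among the sixth roots of unity have $j(S)=3$, and the other eighteen triples have $j(S)=1$. By \eqref{defM}, each of these numbers enters a polynomial $M^\caO_X$.

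\begin{thebibliography}{MPVZ}

\bibitem[AV]{AV} J. Adams, D. Vogan, \emph{Associated varieties for real reductive groups}, arXiv:2103.11836.

\bibitem[Ba]{Ba} A. B\u alibanu, \emph{The partial compactification of the universal centralizer}, Selecta Math. 29 (2023).

\bibitem[BM]{BM} D. Bayer, D. Mumford, \emph{What can be computed in algebraic geometry?}, in Computational algebraic geometry and commutative algebra, Cambridge Univ. Press, 1993.

\bibitem[BeBe]{BeBe} A. Beilinson, J. Bernstein, \emph{Localisation de $\frg$-modules}, C. R. Acad. Sci. Paris 292 (1981), 15--18.

\bibitem[BB]{BB} W. Borho, J.-L. Brylinski, \emph{Differential operators on homogeneous spaces III}, Invent. Math. 80 (1985), 1--68.

\bibitem[Ch]{Ch} J.-T. Chang, \emph{Asymptotics and characteristic cycles for representations of complex groups}, Compositio Math. 88 (1993), 265--283.

\bibitem[CG]{CG} N. Chriss, V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

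\bibitem[DP]{DP} C. De Concini, C. Procesi, \emph{Complete symmetric varieties}, Lecture Notes in Math. 996, Springer, 1983, 1--44.

\bibitem[Gi]{Gi} V. Ginsburg, \emph{Characteristic varieties and vanishing cycles}, Invent. Math. 84 (1986), 327--402.

\bibitem[HT]{HT} K. Hori, D. Tong, \emph{Aspects of non-Abelian gauge dynamics in two-dimensional $\mathcal N=(2,2)$ theories}, J. High Energy Phys. 05 (2007), 079.

\bibitem[KS]{KS} M. Kashiwara, Y. Saito, \emph{Geometric construction of crystal bases}, Duke Math. J. 89 (1997), 9--36.

\bibitem[MPV]{MPV} S. Mehdi, P. Pand\v zi\'c, D. Vogan, \emph{Translation principle for Dirac index}, Amer. J. Math. 139 (2017), 1465--1491.

\bibitem[MPVZ]{MPVZ} S. Mehdi, P. Pand\v zi\'c, D. Vogan, R. Zierau, \emph{Dirac index and associated cycles of Harish-Chandra modules}, Adv. Math. 361 (2020); arXiv:1712.04169.

\bibitem[SV]{SV} W. Schmid, K. Vilonen, \emph{Characteristic cycles and wave front cycles of representations of reductive Lie groups}, Ann. of Math. 151 (2000), 1071--1118.

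\bibitem[Sp]{Sp} T. A. Springer, \emph{Intersection cohomology of $B\times B$-orbit closures in group compactifications}, J. Algebra 258 (2002), 71--111.

\bibitem[V1]{V2} D. Vogan, \emph{Representations of real reductive Lie groups}, Birkh\"auser, 1981.

\bibitem[V2]{V3} D. Vogan, \emph{Branching to a maximal compact subgroup}, in Harmonic analysis, group representations, automorphic forms and invariant theory, World Scientific, 2007, 321--401.

\end{thebibliography}

\end{document}
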